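# Sorted Arrivals: A Short Proof of the Bounds for Non-Greedy Linear Probing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krapivin, Kuszmaul and Wang showed that a linear-probing table can be filled to load $1-1/x$ without moving keys, at expected cost $O(x\log x)$ per insertion or positive query, $O(x\log^2x)$ per negative query, and $O(x)$ amortized per insertion. Their proof builds three successive data structures. We obtain all these bounds from one structure, with one insertion rule and one stopping rule. Each layer of our table receives its keys in sorted order of a hashed color, and every cost bound follows from the same geometric series. We also give a short proof of their $\Omega(x\sqrt{\log x})$ lower bound.

## 1. Introduction

**Model.** We use the model of [KKW]. A circular table of $n$ slots receives at most $(1-1/x)n$ distinct keys, where $x\ge2$ is known in advance. An operation on a key $u$ scans $h(u),h(u)+1,\dots$, and its cost is the number of slots scanned. An insertion may skip empty slots, but stored keys never move. The home function $h$ and the auxiliary hash functions are fully random, and are independent of each other and of the operation sequence. Logarithms are base 2.

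**Previous results.** Greedy linear probing has amortized insertion cost $\Theta(x)$, but its last insertions cost $\Theta(x^2)$ in large tables [Kn]. Zamir [Za] obtained worst-case expected cost $O(x\log^3x)$ with scans in both directions. The best known bounds are those of Krapivin, Kuszmaul and Wang [KKW], whose main theorem is the following. I know of no earlier proof of it besides theirs.

**Theorem 1.** *For $x\le n^{0.49}$, there is an implementation of linear probing without reordering in which:*

1. *every insertion and every positive query has expected cost $O(x\log x)$;*
2. *every negative query has expected cost $O(x\log^2x)$;*
3. *the amortized expected insertion cost and the average expected positive-query cost are $O(x)$.*

The proof in [KKW] has three steps. A layered table gives part 1. For part 2, each layer is split into two sublayers that must stay balanced, and early and late insertions get different routing rules, stopping rules and analyses. For part 3, this structure is nested beside an unevenly spaced "megalayer". That requires a correction to the hash distribution and a second analysis of overflow, insertions and negative queries.

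**What is new.** We prove Theorem 1 with a single variant of the layered table. Two changes replace the second and third steps.

* **Sorted arrivals.** Each key has a hashed color in each layer. A layer first accepts only color 0, then only color 1, and so on. This one rule slows down expensive insertions and also tells queries when to stop. No sublayers or balance condition are needed.
* **Unequal slack.** Layer $i$ keeps about $n/(x\min\{i^2,\log x\})$ slots empty. This choice of parameters gives the amortized bound, with no megalayer or nesting.

The proof also gives slightly more. An insertion made at load $1-1/y$ has expected cost

$$O\big(x\min\{\log^2(2y),\ \log x\}\big),\tag{1}$$

so part 3 holds for every prefix of the insertions. When $n$ is a power of two, as [KKW] assume, all three parts hold for $x\le n/\log^3n$. The table keeps $O(1)$ words of metadata.

Section 4, which is independent of the rest, shortens the proof of the lower bound of [KKW].

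**What is borrowed.** From [KKW] we take the interleaved layers, an acceptance rate proportional to the $3/2$ power of the empty fraction, and a fallback for rare failures. The idea of routing by a hashed bit and a hashed number, so that queries can recognize later keys, is also theirs. Diluting expensive insertions with cheap insertions into the next layer goes back to elastic hashing [FKK]. Our stopping rule is that of ordered hash tables [AK]. Hashed colors are also used, with reordering, in [BKZ].

**Tools.** We use two textbook facts. The proof in [KKW] also relies on Knuth's analysis and on Chernoff bounds.

**Knuth's bound.** *In an ordinary linear-probing table with $N$ slots, of which at least $r\ge1$ are empty, a fresh key examines at most $(N/r)^2$ slots in expectation, up to and including the first empty one.*

Indeed, with $m$ keys the exact value is $\frac12\big(1+\sum_{j\ge0}(j+1)\,m(m-1)\cdots(m-j+1)/N^j\big)$ [Kn, §6.4, Theorem K], and the sum is at most $(1-m/N)^{-2}$.

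**Chernoff's bound.** *In independent trials with success probability at least $p$, the $a$-th success occurs within $1.02\,a/p$ trials, except with probability $O(e^{-\gamma a})$ for an absolute constant $\gamma>0$.*

## 2. The table

Let $L=1+\lceil\log x\rceil$. Assume that $x\le n/\log^3n$ and that $2^{L-1}$ divides $n$. The divisibility is automatic if $n$ is a power of two, and Section 3.4 treats other sizes. We may assume that $n$ exceeds a large constant, since otherwise greedy probing suffices.

**Layers.** For $i<L$, layer $i$ consists of the slots congruent to $2^{i-1}$ modulo $2^i$. Layer $L$ consists of the remaining slots, the multiples of $2^{L-1}$. Every layer is evenly spaced. The sizes are $N_i=n/2^i$ for $i<L$, and $N_L=N_{L-1}\in(n/(2x),\,n/x]$.

**Slack.** Layer $i$ will keep at least $F_i$ slots empty, where

$$F_i=\Big\lfloor\frac{N_L}{512\,w_i}\Big\rfloor,\qquad w_i=\min\{i^2,L\}\ \text{ for } i<L,\qquad w_L=1.$$

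Since $\sum_i1/w_i\le1+\sum_{i<L}(1/i^2+1/L)<4$, we have

$$\sum_iF_i<\frac n{2x},\qquad\text{and also}\qquad F_i=\Theta\Big(\frac n{xw_i}\Big)=\Omega(\log^2n).\tag{2}$$

**Stages.** Let $K_i$ be the integer satisfying

$$N_i/4096<8^{K_i}F_i\le N_i/512.\tag{3}$$

Then $K_i\ge0$ and $K_L=0$. Layer $i$ goes through stages $0,1,\dots,K_i$. Stage $k$ ends when the number of empty slots in the layer drops to

$$r_{i,k}=4^{K_i-k}F_i.$$

After its last stage, the layer is *closed*, with exactly $F_i$ empty slots. Until then it is *open*. By (2), some layer is always open. We call the first open layer *active* and all later layers *waiting*.

**Colors.** Hash each key $u$ to a uniform bit $g(u)$ and an independent integer $f(u)\ge0$ with $\Pr[f(u)\ge k]=8^{-k}$. The color of $u$ in layer $i$ is

$$c_i(u)=\begin{cases}\min\{f(u),K_i\}&\text{if } i\equiv g(u)\pmod 2,\\ 0&\text{otherwise.}\end{cases}$$

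Thus every key has color 0 in layer $L$, and in at least one of any two consecutive layers. Also,

$$\Pr[c_i(u)=0]\ge\tfrac{15}{16},\qquad \tfrac7{16}\,8^{-k}\le\Pr[c_i(u)=k]\le8^{-k}\quad(0\le k\le K_i).\tag{4}$$

**Operations.**

> **Insert $u$.** Choose the first open layer $i$ whose current stage equals $c_i(u)$. Scan from $h(u)$ and put $u$ in the first empty slot of that layer.
>
> **Query $u$.** A slot of layer $i$ is a *stop* if it is empty or holds a key $v$ with $c_i(v)>c_i(u)$. Scan from $h(u)$ until $u$ is found, or until a stop has been seen in every layer. In the second case, report that $u$ is absent.

If a waiting layer ever leaves stage 0, we raise an *alarm*. From then on, insertions take the first empty slot of any layer, and queries scan until they find the key or have seen all $n$ slots.

Before the alarm, all waiting layers are in stage 0. Hence **every key is accepted by the active layer or by one of the next two layers**, and insertion is well defined. The only metadata needed are the index of the active layer, the loads of these three layers, and the alarm bit.

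The parameters are chosen for the following reason. From one late stage to the next, the layer needs 4 times fewer keys, the required color is about 8 times rarer, and an insertion is 16 times more expensive. So the length of a stage and its expected cost per arriving key both roughly double. In both respects, the last stage dominates.

## 3. Proof of Theorem 1

### 3.1 Queries are correct

After the alarm this is clear. Before the alarm, each layer receives its keys in nondecreasing order of color. Suppose $u$ was put in layer $i$. Every slot of layer $i$ that it passed held an earlier key, whose color is at most $c_i(u)$. Those keys never move, so a query finds $u$ before it sees a stop in layer $i$.

In either mode, a positive query costs exactly as much as the insertion of its key.

### 3.2 The alarm is unlikely

**Lemma.** *The alarm is raised with probability at most $1/n$.*

*Proof.* Consider the process up to the alarm, if there is one. Fix a layer and drop its index. We count the keys that it passes on to later layers while it is active.

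Each stage of this period starts at a time determined by earlier keys, so the colors of the keys that follow are fresh independent trials. (To define the waiting times below, extend the key sequence indefinitely.) Apply Chernoff's bound once per stage, using (4). Outside the exceptional events, the following hold.

* Stage 0 needs at most $N$ keys of color 0. That many arrive within $1.02\cdot\frac{16}{15}N<1.1N$ keys, so at most $N/10$ keys are passed on.
* Stage $k\ge1$ needs $a=3\cdot4^{K-k}F$ keys of color $k$. They arrive within $3\cdot8^ka=9\cdot2^{k-K}8^KF$ keys. By (3), all these stages together pass on at most $18\cdot8^KF<N/20$ keys.

There are $O(\log^2n)$ stages in the whole table. By (2), each exceptional event has probability $e^{-\Omega(\log^2n)}$. So with probability at least $1-1/n$, every layer $i$ passes on at most $0.15N_i$ keys while it is active.

A waiting layer $i$ receives keys only while layer $i-1$ or $i-2$ is active. It therefore receives at most $0.15(2N_i+4N_i)=0.9N_i$ keys while waiting. Since $r_{i,0}\le N_i/512$, it stays in stage 0. ∎

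No operation costs more than $n$. Hence the alarm adds at most 1 to any expected cost, and it remains to bound operations made before it.

### 3.3 Costs

The colors alone determine which keys go to which layer. Condition on them. The homes are still independent and uniform. Because layer $i$ is evenly spaced, its first slot at or after $h(u)$ is uniform in that layer. So each layer is an ordinary linear-probing table in which one probe costs at most $n/N_i$.

By Knuth's bound, if layer $i$ has at least $r_{i,k}$ empty slots, then scanning from a fresh home to the first of them has expected cost at most

$$D_{i,k}=\frac{nN_i}{r_{i,k}^2}.$$

All the bounds follow from one sum, which we estimate using (3) and then (2):

$$W_i:=\sum_{k=0}^{K_i}8^{-k}D_{i,k}
=\frac{nN_i}{16^{K_i}F_i^2}\sum_{k=0}^{K_i}2^k
<\frac{2nN_i}{8^{K_i}F_i^2}
=O\Big(\frac n{F_i}\Big)=O(xw_i).\tag{5}$$

**Insertions and positive queries.** Suppose $u$ arrives when the load is $1-1/y$, where $1\le y\le x$. Condition on the colors of the earlier keys, and suppose the alarm has not been raised. This fixes the active layer $j$ and its stage $k$.

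With probability at most $8^{-k}$, the key enters layer $j$. Otherwise it enters layer $j+1$ or $j+2$ in stage 0. Omitting layers that do not exist, its expected cost is at most

$$8^{-k}D_{j,k}+D_{j+1,0}+D_{j+2,0}\le W_j+W_{j+1}+W_{j+2}=O(x\min\{j^2,L\}).$$

The layers before $j$ are closed, and the others have $n/2^{j-1}$ slots in total. Counting empty slots with (2) gives

$$\frac ny\le\frac n{2x}+\frac n{2^{j-1}},$$

so $j\le2+\log y$. This proves (1), and hence part 1.

**Negative queries.** Let $u$ be absent, and condition on all colors, with $c_i(u)=k$. The slots of layer $i$ that are not stops are exactly those holding keys of color at most $k$. These keys form an initial segment of the layer's insertions, and that segment leaves at least $r_{i,k}$ slots empty.

The first stop in layer $i$ is therefore the slot that $u$ would have taken had it been inserted into this layer just after that segment. The expected cost of reaching it is at most $D_{i,k}$.

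The colors of $u$ are independent of the table and of the alarm. Averaging over $k$ with (4) bounds the expected cost of reaching a stop in layer $i$ by $W_i$. The query costs the maximum of these $L$ costs, so its expectation is at most

$$\sum_{i=1}^LW_i=O(xL^2)=O(x\log^2x).$$

This proves part 2.

**Amortized cost.** By (1), the insertion made when $t$ keys are present has expected cost $O\big(x\log^2\frac{2n}{n-t}\big)$. The logarithmic factor increases with $t$, so its average over any prefix of the insertions is at most

$$\frac1n\sum_{t=0}^{n-1}\log^2\frac{2n}{n-t}\le\int_0^1\log^2(2/z)\,dz=O(1).$$

Positive queries have the same costs as insertions, so part 3 follows.

### 3.4 Other table sizes

Let $n$ be any large integer and let $x\le n^{0.49}$. Let $n'\le n$ be the largest multiple of $2^{\lceil\log 2x\rceil}$. Then $n-n'<4x\le n/(2x)$, so $(1-1/x)n\le(1-1/(2x))n'$.

Run the construction on the first $n'$ slots with parameter $2x$. A key whose home is an unused slot first scans to a substitute home, hashed independently and uniformly into the first $n'$ slots. The resulting homes are independent and uniform on those slots.

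This detour costs at most $n$ and has probability less than $4x/n$. Passing over the unused slots in the subsequent scan costs less than $4x$. Thus every expected cost grows by only $O(x)$, which completes the proof of Theorem 1. ∎

## 4. The lower bound

Here an online, possibly randomized algorithm may also move keys. A new key starts at its uniformly random home, and each move costs its cyclic distance. After each insertion, the keys must occupy distinct slots.

**Theorem 2.** *Let $x$ be sufficiently large, let $n\ge2x^2$, and let $(1-1/x)n$ be an integer. For every such algorithm, one of the first $(1-1/x)n$ insertions has expected cost $\Omega(x\sqrt{\log x})$.*

This is the lower bound of [KKW], stated there for $n\ge Cx^2\log x$. We follow their plan: the last keys create an imbalance between adjacent intervals, and a potential limits the imbalance summed over scales. Their potential, which comes from [BCF+], is a truncated square. We use a square root, which needs no case analysis. We also replace their fourth-moment calculation by the bound on the central binomial coefficient.

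*Proof.* Let $M$ be the larger of $x$ and the maximum expected insertion cost. It suffices to show $M=\Omega(x\sqrt{\log x})$, so we may assume $M\le x^{1.1}$.

**The potential.** Choose a uniform slot $j$, independently of everything else. Let $\rho_s$ be the fraction of the interval $[j,j+s)$ that is empty at the end, and put $\Phi(s)=\mathbb E\sqrt{\rho_s}$. Since $\mathbb E\rho_s=1/x$, we have $0\le\Phi(s)\le x^{-1/2}$.

Fix a power of two $s\in[x^{3/2},x^2]$. Let $A=[j,j+s)$ and $B=[j+s,j+2s)$. Let $\Delta$ be the final number of keys in $A$ minus the number in $B$. The empty fractions of $A$ and $B$ are $\rho_{2s}\mp\Delta/(2s)$, and each is distributed as $\rho_s$.

For $|z|\le1$, squaring shows that $\frac12(\sqrt{1+z}+\sqrt{1-z})\le1-z^2/8$. Taking $z=\Delta/(2s\rho_{2s})$, and reading $0/0$ as $0$, gives

$$\Phi(2s)-\Phi(s)\ge\mathbb E\left[\frac{\Delta^2}{32\,s^2\rho_{2s}^{3/2}}\right].\tag{6}$$

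**Every scale is imbalanced.** Put $\theta=s/(10^4M)$ and $t=\lceil100\theta^2n/s\rceil$. For large $x$ we have $\theta\ge1$ and $1\le100\theta^2n/s\le n/10^6$. Hence $t\le200\theta^2n/s$, and there are at least $t$ insertions.

Write $\Delta=\Delta_0+Z+Y$. Here $\Delta_0$ is the difference before the last $t$ insertions, $Z$ is the number of their homes in $A$ minus the number in $B$, and $Y$ is the effect of the moves made during them. Let $R$ be the number of their homes in $A\cup B$. We bound four events.

* $\Pr[|Y|\ge\theta]\le0.08$. A unit step of a key changes the difference by $4/n$ in absolute value, on average over $j$. Thus $\mathbb E|Y|\le4tM/n\le0.08\,\theta$, and Markov's inequality applies.
* $\Pr[R<100\theta^2]\le0.02$. This is Chebyshev's inequality, since $R$ is binomial with mean $2st/n\ge200\theta^2\ge200$.
* $\Pr[R\ge100\theta^2\text{ and }|\Delta_0+Z|\le2\theta]\le0.3$. Condition on $j$, $R$, the earlier homes and the algorithm's random bits. Since the algorithm is online, $\Delta_0$ is fixed, while $Z$ is a sum of $R$ independent uniform signs. Each value of $Z$ has probability at most $R^{-1/2}\le1/(10\theta)$. At most $2\theta+1\le3\theta$ values of the right parity qualify.
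* $\Pr[\rho_{2s}>100/x]\le0.01$, by Markov's inequality.

So with probability at least $1/2$, both $|\Delta|>\theta$ and $\rho_{2s}\le100/x$. By (6),

$$\Phi(2s)-\Phi(s)=\Omega(x^{3/2}/M^2).$$

Sum this over the $\Omega(\log x)$ powers of two in $[x^{3/2},x^2]$. The left side telescopes to at most $x^{-1/2}$. Therefore $M^2=\Omega(x^2\log x)$. ∎
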